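\documentclass[11pt]{article}

\usepackage[text={400pt, 600pt}, centering]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\noindent{\LARGE \bfseries Leaper Frameworks in All Dimensions}\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\parbox{360pt}{\footnotesize \emph{Abstract}. An $N$-dimensional leaper is a generalised knight with $N$ legs. Its framework on a grid has a joint at every cell and a bar for every move. Beluhov determined the rigid square grids in the plane. He asked whether free leapers in higher dimensions are rigid on all large grids, and for an analogue of his threshold.

We prove that a free leaper is rigid on large grids if and only if one of its legs is even and nonzero. From dimension four on, this fails for infinitely many free leapers. When it holds, and the longest leg is $M$, the cube of side $7M$ is already rigid, whatever the dimension. If moreover there are six different nonzero legs, then the cube of side $n \ge 2$ is rigid if and only if $n \ge 2M$, that is, as soon as it has no isolated joint. This gives the exact threshold for almost all free leapers in every dimension $N \ge 6$. We also give a rigidity criterion for arbitrary sets of moves.}\end{center}

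\section{Introduction} \label{intro}

A framework consists of stiff bars which meet at freely turning joints. It is flexible if it can change its shape continuously, and rigid if it cannot. (Formal definitions follow in Section \ref{prelim}.)

A leaper in $N$ dimensions is specified by $N$ nonnegative integers, its legs. To make a move, it assigns its legs to the coordinate axes in any order and travels that far along each axis, in either direction. The knight has legs $1$ and $2$. A leaper is free if it can reach every point of $\Z^N$. Placing a joint at each cell of a grid and a bar along each move, we obtain a leaper framework. For a free leaper, this framework is bipartite and has bars of one length only.

Solymosi and White \cite{SW, W} introduced these frameworks in order to answer questions of Maehara about rigid unit-bar frameworks without triangles. They treated the knight in all dimensions and made a conjecture about the other leapers in the plane. Beluhov \cite{B} proved their conjecture and showed that it is sharp. By his theorem, a free leaper with positive legs $p$ and $q$ is rigid on the square of side $n \ge 2$ exactly when $n \ge 2(p + q) - 1$.

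In higher dimensions, rigidity was known for leapers obtained from planar ones by appending zero legs. The last section of \cite{B} asks whether every free leaper is rigid on all sufficiently large grids, and it asks for an analogue of the planar threshold. The planar method does not carry over. It rests on the fact that a rhombus remains a parallelogram as it moves, whereas a rhombus in space can fold along a diagonal.

We answer the first question completely. The answer is no. A free leaper whose nonzero legs are all odd flexes on every cube of side at least two (Theorem \ref{flexible}). In dimensions two and three, only the leaper which moves by unit steps is of this kind. In dimension four there are already infinitely many, beginning with $(0, 1, 1, 1)$. There are no other exceptions: every other free leaper, in any dimension, is rigid on the cube of side $7M$, where $M$ is its longest leg (Theorem \ref{seven}).

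On a cube of side less than $2M$, the central cell has no moves at all. So the threshold always lies between $2M$ and $7M$. In the plane it is strictly larger than $2M$ and depends on both legs. Our main result says that in high dimensions the isolated cell is usually the only obstruction. If a free leaper has at least six different nonzero legs, not all of them odd, then it is rigid on the cube of side $n \ge 2$ if and only if $n \ge 2M$ (Theorem \ref{main}). For each fixed $N \ge 6$, this applies to all but a proportion $O(1/M)$ of the free leapers with legs at most $M$. Some condition on the legs is needed, because in every dimension there are leapers whose threshold is at least $3M - 3$ (Theorem \ref{lopsided}). We do not determine the exact threshold in dimensions three, four, and five.

We begin, in Section \ref{hyper}, with an arbitrary set of moves in an arbitrary dimension. The forbidden slopes of \cite{B} become forbidden hyperplanes, and this leads to a necessary and sufficient condition for infinitesimal rigidity. Section \ref{flex} contains the flexible examples. In Section \ref{stars} we develop a substitute for rhombuses: certain components of an infinitesimal motion are affine functions on the neighbourhood of every cell. Sections \ref{rigid-i} and \ref{rigid-ii} use this to prove the bounds $7M$ and $2M$. Section \ref{further} lists some problems which remain.

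\section{Preliminaries} \label{prelim}

Throughout, $N \ge 2$, and $e_1, \ldots, e_N$ are the unit vectors. We write $[n] = \{0, 1, \ldots, n - 1\}$. A \emph{grid} is a product of finite intervals of integers. Its elements are \emph{cells}, and its \emph{sides} are the cardinalities of the intervals. A \emph{slice} is obtained by fixing some of the coordinates. We put $|x| = x_1 + \cdots + x_N$, and we call $x$ even or odd according to the parity of $|x|$.

A \emph{piece} is a finite nonempty set $S \subset \Z^N \setminus \{0\}$ with $S = -S$. Its elements are \emph{moves}, and $M$ denotes the greatest absolute value of a coordinate of a move. The framework of $S$ on a set of cells has a bar between $x$ and $x + s$ whenever $s \in S$ and both cells are in the set. We then call these cells \emph{neighbours}.

A finite framework is \emph{flexible} if its joints admit a continuous motion which preserves the lengths of the bars and changes some other distance. Otherwise it is \emph{rigid}. An \emph{infinitesimal motion} is a map $u$ from the joints to $\R^N$ such that
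\[ s \cdot \bigl(u(x + s) - u(x)\bigr) = 0 \]
for every bar. It is \emph{trivial} if $u(x) = Ax + v$ with $A$ skew-symmetric. The framework is \emph{infinitesimally rigid} if all of its infinitesimal motions are trivial. For finite frameworks, this implies rigidity \cite{AR}. All of our rigidity results are proved in this stronger form, and all of our results on the flexibility of leapers provide continuous motions.

The \emph{leaper} $L$ with \emph{legs} $a_1, \ldots, a_N \ge 0$, not all zero, is the piece formed by all vectors obtained from $(a_1, \ldots, a_N)$ by permutations and changes of sign. It is \emph{free} if its moves generate $\Z^N$. We call it \emph{mixed} if it has both an odd leg and a nonzero even leg.

\begin{lemma} \label{free}
A leaper is free if and only if its legs have greatest common divisor one, have an odd sum, and are not all odd.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, $2a_ke_i$ is a difference of two moves, so the moves generate $2\Z^N$. Exchanging an odd leg with an even one gives $e_i + e_j$ modulo $2$. Finally, every move is odd.
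\end{proof}

Thus a free leaper is mixed exactly when it has a nonzero even leg.

For $x \in [n]$, let $\eps(x) = 1$ if $x < n/2$ and $\eps(x) = -1$ otherwise. We call this the \emph{inward sign}, and we apply it to cells coordinate by coordinate. If $n \ge 2M$, then $x + \eps(x)p \in [n]$ for all $0 \le p \le M$. So, on a grid with all sides at least $2M$, every assignment of the legs to the axes is available at every cell.

\begin{lemma} \label{monotone}
Suppose that $L$ has two different nonzero legs. If an infinitesimal motion on a grid is trivial on a subgrid with all sides at least $2M$, then it is trivial.
\end{lemma}

\begin{proof}
We may assume that the motion vanishes on the subgrid. Enlarge the subgrid by one layer, orthogonal to $e_i$. A new cell is joined to old cells by all moves $s$ with inward signs $\eps_k$ and $s_i \ne 0$. It suffices to show that these moves span $\R^N$. Let $v$ be orthogonal to all of them. Exchanging two different nonzero legs in positions $i$ and $j$ gives $\eps_iv_i = \eps_jv_j$. So $v$ is a multiple of $(\eps_1, \ldots, \eps_N)$, and then $v \cdot s = 0$ forces $v = 0$.
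\end{proof}

We write $X_i$ for the shift operator, $X_if(x) = f(x + e_i)$, and $\partial_i = X_i - 1$. A polynomial $P$ in the shifts \emph{annihilates} a function $f$ on a grid if $Pf$ vanishes wherever it is defined. The next lemma is the theorem of Fine and Wilf \cite{FW}, stated for linear recurrences.

\begin{lemma} \label{fw}
Let $f$ be a function on $[n]$ annihilated by nonzero polynomials $P$ and $Q$. If $n \ge \deg \operatorname{lcm}(P, Q)$, then $\gcd(P, Q)$ annihilates $f$. In particular, if $f$ has periods $p$ and $q$ and $n \ge p + q - \gcd(p, q)$, then it has period $\gcd(p, q)$.
\end{lemma}

\begin{proof}
Let $G = \gcd(P, Q)$. Any multiple of $G$ of degree less than $n$ can be written as $AP + BQ$ with $\deg A < \deg (Q/G)$. Then both $AP$ and $BQ$ have degree less than $n$. Apply both sides to $f$ and evaluate at $0$.
\end{proof}

We will also use the following standard facts. Suppose that $(X_i^2 - 1)^r$ annihilates $f$ for every $i$, on a grid with all sides at least $2r$. Then $f$ has a unique extension to the whole lattice with the same property. It is a polynomial of degree less than $r$ in each variable on every coset of $2\Z^N$. If it vanishes on some grid with all sides at least $2r$, then it vanishes everywhere.

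\section{Forbidden Hyperplanes} \label{hyper}

In this section $S$ is an arbitrary piece. Consider two conditions on it.

\smallskip
(A) For every linear hyperplane $H$, the set $S \setminus H$ generates $\Z^N$.

(B) No nonzero quadratic form vanishes on $S$.
\smallskip

In the plane, (A) says that the piece stays free when any one slope is forbidden, and this is the property exploited in \cite{B}. Condition (B) is the familiar absence of a conic at infinity; see, for example, \cite{CGT}. Kastis and Power \cite{KP} have characterised the infinitesimal rigidity of infinite periodic frameworks by means of spectral synthesis, and the first part of the following theorem can be deduced from their work. We give a direct argument, which also works on finite grids.

The \emph{depth} of a cell $x$ in a grid is the greatest $r$ such that the grid contains $x + \{-r, \ldots, r\}^N$.

\begin{theorem} \label{pieces}
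The framework of $S$ on $\Z^N$ is infinitesimally rigid if and only if (A) and (B) hold. In that case, on any grid with all sides at least $7N^2M$, every infinitesimal motion is trivial on the cells of depth at least $3N^2M$.
\end{theorem}

\begin{proof}
Suppose that $S \setminus H$ generates a proper subgroup. Let $u$ equal a fixed normal vector of $H$ on this subgroup, and zero elsewhere. This is an infinitesimal motion. It is bounded and not constant, so it is nontrivial. If (B) fails for the symmetric matrix $Q$, then $u(x) = Qx$ is a nontrivial infinitesimal motion.

Now assume (A) and (B), and let $u$ be an infinitesimal motion on a grid or on $\Z^N$. Put $\Delta_sf(x) = f(x + s) - f(x)$ and $r_k = NM + 2NM(N - k)$. We show by downward induction on $k$ that
\begin{equation} \label{exchange}
\Delta_{s_1} \cdots \Delta_{s_k}\, \partial_{i_1} \cdots \partial_{i_{N - k}} u(x) = 0
\end{equation}
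for all linearly independent $s_1, \ldots, s_k \in S$, all indices $i_1, \ldots, i_{N - k}$, and all $x$ of depth at least $r_k$.

For $k = N$, the left side is orthogonal to each $s_j$, because $\Delta_{s_j}$ annihilates $s_j \cdot u$. So it is zero.

Suppose that (\ref{exchange}) holds for some $k \ge 1$. Let $w = \Delta_{s_1} \cdots \Delta_{s_{k - 1}} \partial_{i_1} \cdots \partial_{i_{N - k}} u$, and let $H$ be a hyperplane containing $s_1, \ldots, s_{k - 1}$. Then $w(x + s) = w(x)$ for all $s \in S \setminus H$ and all $x$ of depth at least $r_k$. By (A), each $e_i$ is a sum of moves in $S \setminus H$.

We order these moves by the Steinitz lemma, in the form due to Grinberg and Sevast'yanov \cite{GS}: in any $N$-dimensional normed space, vectors of norm at most $M$ with sum zero can be ordered so that all partial sums have norm at most $NM$. Apply this to our moves together with $-e_i$, in the maximum norm, and shift the order cyclically so that $-e_i$ comes last. We obtain a walk from $x$ to $x + e_i$ which stays within distance $2NM$ of $x$. Hence $\partial_iw(x) = 0$ at depth at least $r_k + 2NM = r_{k - 1}$. This completes the induction.

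Since $r_0 \le 3N^2M$, on the cells of depth at least $3N^2M$ the motion $u$ agrees with a polynomial map $P$ of degree less than $N$. These cells form a grid with all sides at least $N^2M \ge M + N$. So the polynomial $s \cdot (P(x + s) - P(x))$ vanishes identically for every move $s$.

Suppose that $P$ is not constant, and let $F$ be its leading homogeneous part. Comparing leading terms, we get $\sum_{j, k} s_js_k\, \partial F_k/\partial x_j = 0$ for all moves $s$. By (B), the Jacobian matrix of $F$ is skew-symmetric everywhere. Then $\partial^2 F_k/\partial x_i \partial x_j$ is symmetric in $i, j$ and skew-symmetric in $j, k$, so it is zero. Therefore $F$ is linear and skew-symmetric, and $P$ is trivial.
\end{proof}

For leapers, the two conditions come down to parity.

\begin{lemma} \label{forbidden}
Every free mixed leaper satisfies (A) and (B).
\end{lemma}

\begin{proof}
Suppose that the quadratic form with symmetric matrix $Q$ vanishes on all moves. Varying the signs of a move with $s_is_j \ne 0$ gives $Q_{ij} = 0$ for $i \ne j$. Exchanging two different legs gives $Q_{ii} = Q_{jj}$. Hence $Q = 0$, which proves (B).

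For (A), let $H = v^\perp$, and let $\Lambda$ be the group generated by the moves outside $H$. Fix $i$ with $v_i \ne 0$. Let $j \ne i$, let $b$ be a nonzero leg, and let $a$ be a different nonzero leg. We claim that $2be_j \in \Lambda$.

Take four moves with $s_i = \pm a$ and $s_j = \pm b$ which agree in the other coordinates. Their products with $v$ have the form $r \pm av_i \pm bv_j$. If, for one choice of the sign of $a$, both of the moves lie outside $H$, then their difference proves the claim. Otherwise the distinct numbers $r + av_i$ and $r - av_i$ both belong to $\{bv_j, -bv_j\}$. Then $r = 0$ and $|av_i| = |bv_j|$.

In this exceptional case, two of the four moves lie outside $H$, and their difference gives $2ae_i \pm 2be_j \in \Lambda$ for one choice of sign. Also $v_j \ne 0$ and $|bv_i| \ne |av_j|$. So the previous paragraph, with the legs or the coordinates exchanged, gives $2ae_j \in \Lambda$ and $2be_i \in \Lambda$. Put $g = \gcd(a, b)$. It follows that both $(a/g) \cdot 2be_j$ and $(b/g) \cdot 2be_j$ are in $\Lambda$, and the claim holds again.

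Consequently $2e_j \in \Lambda$ for all $j \ne i$. If $s$ is a move with $s_i \ne 0$, then either $s$ or its reflection in the $i$-th coordinate lies outside $H$. Doubling that move shows that $2s_ie_i \in \Lambda$. So $2\Z^N \subseteq \Lambda$, and then every move with $s_i \ne 0$ is in $\Lambda$. Exchanging an odd leg and a nonzero even leg in positions $i$ and $j$ gives $e_i + e_j \in \Lambda$. Since the moves are odd, $\Lambda = \Z^N$.
\end{proof}

\begin{corollary} \label{lattice}
The framework of a free mixed leaper on $\Z^N$ is infinitesimally rigid.
\end{corollary}

\section{Flexibility} \label{flex}

We now describe three ways in which a leaper framework can fail to be rigid. The first does not depend on the size of the grid.

\begin{theorem} \label{flexible}
Let $L$ be a free leaper whose nonzero legs are all odd. Then its framework is flexible on every grid which has at least two sides greater than one.
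\end{theorem}

\begin{proof}
Let $k$ be the number of nonzero legs and $\ell$ the length of a bar. By Lemma \ref{free}, $k$ is odd and $k < N$. Define $w \colon \Z^N \to \R^N$ by $w_i(x) = (-1)^{|x| - x_i}$. A move $s$ preserves $w_i$ when $s_i \ne 0$ and reverses it when $s_i = 0$. Hence $w(x + s) - w(x)$ is orthogonal to $s$ and has length $2\sqrt{N - k}$. At time $\tau$, place the joint $x$ at
\[ \alpha x + \beta w(x), \qquad \text{where } \alpha = \cos \tau \text{ and } \beta = \frac{\ell \sin \tau}{2\sqrt{N - k}}. \]
Every bar keeps its length $\ell$. We may assume that the grid contains $0$ and $e_1 + e_2$. The distance between these two joints becomes $\sqrt{2}\,|\alpha - 2\beta|$, which is less than $\sqrt{2}$ for small $\tau > 0$.
\end{proof}

The second way is an isolated joint.

\begin{lemma} \label{small}
If $2 \le n < 2M$, then the framework of $L$ on $[n]^N$ is flexible.
\end{lemma}

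\begin{proof}
Let $m = \min(n, M) - 1$. Neither $m - M$ nor $m + M$ is in $[n]$, so no bar meets the cell $(m, \ldots, m)$.
\end{proof}

The third way is a pair of joints which move together.

\begin{theorem} \label{lopsided}
Let $M \ge 4$ be even. The leaper $(M - 1, M, \ldots, M)$ is free and mixed, and its framework on $[n]^N$ is flexible for all $2 \le n \le 3M - 4$.
\end{theorem}

\begin{proof}
The leaper is free by Lemma \ref{free}, and by Lemma \ref{small} we may assume that $n \ge 2M$. Consider the neighbours $x = (M - 2, \ldots, M - 2)$ and $y = x + (M - 1, M, \ldots, M)$. All moves from $x$ increase every coordinate, and all moves from $y$ decrease every coordinate. So exactly $N$ bars meet each of these joints, and at each of them these bars are linearly independent.

Pin all other joints. There remain $2N - 1$ equations in the $2N$ coordinates of $x$ and $y$, and their gradients are linearly independent. The implicit function theorem provides a curve of solutions. Since the pinned joints affinely span $\R^N$, some distance changes along this curve.
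\end{proof}

\section{Stars} \label{stars}

The \emph{star} of a cell is the set of its neighbours in the grid. A real function on a grid is \emph{star-affine} for a leaper if its restriction to each star agrees with some affine function. Affine functions have this property, and so does $x \cdot x$, since a star lies on a sphere. The notion is the one behind neighbourhood affine rigidity \cite{GGLT}.

It enters our problem through a simple identity, related to the theory of complete bipartite frameworks of Bolker and Roth \cite{BR}. Split the coordinates into two sets $I$ and $K$. Split the legs of $L$ into two leapers $L_I$ and $L_K$ of the corresponding dimensions.

\begin{lemma} \label{identity}
Let $u$ be an infinitesimal motion of $L$ on a grid. Fix $x_K$, and let $y_K$ and $y'_K$ be two of its neighbours under $L_K$. Then the function
\[ x_I \mapsto (y'_K - y_K) \cdot u_K(x_I, x_K) \]
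is star-affine for $L_I$.
\end{lemma}

\begin{proof}
Let $x_I$ be in the star of $y_I$. Then $x = (x_I, x_K)$ is a neighbour of both $y = (y_I, y_K)$ and $y' = (y_I, y'_K)$. Subtracting the equations of these two bars gives
\[ (y' - y) \cdot u(x) = (x - y) \cdot u(y) - (x - y') \cdot u(y'). \]
The right side is affine in $x_I$.
\end{proof}

Suppose that all sides are at least $2M$. Then every slice of a star-affine function is star-affine for any leaper formed by the appropriate number of the legs. Indeed, the fixed coordinates have a neighbour under the remaining legs.

The rest of this section describes star-affine functions. We start in the plane, with some room to spare.

\begin{lemma} \label{octagon}
Let $0 < a < b$, $g = \gcd(a, b)$, and $n \ge 5b$. If $\varphi$ is star-affine on $[n]^2$ for the leaper $(a, b)$, then $(X_1^{2g} - 1)^3$ annihilates $\varphi$.
\end{lemma}

\begin{proof}
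Let $b \le y_1 < n - b$. The star of $(y_1, y_2)$ contains horizontal chords of both lengths $2a$ and $2b$, and $\varphi$ has the same slope $\sigma(y_1, y_2)$ along all of them. The stars of $(y_1, y_2)$ and $(y_1, y_2 + 2b)$ share such a chord, and so do those of $(y_1, y_2)$ and $(y_1, y_2 + 2a)$. By Lemma \ref{fw}, $\sigma$ has period $2g$ in $y_2$.

It follows that $(X_2^{2g} - 1)\varphi$ takes equal values in columns $y_1 \pm a$, and also in columns $y_1 \pm b$. As a function of $x_1$, it therefore has period $2b$ on $[n]$ and period $2a$ on an interval of length $n - 2b + 2a \ge 2a + 2b$. So it has period $2g$ on that interval, and then on $[n]$. Equivalently, $\rho = (X_1^{2g} - 1)\varphi$ has period $2g$ in $x_2$. Extend it periodically in $x_2$.

Fix $z$, and put $f(x) = \rho(x, z + b)$ and $f^*(x) = \rho(x, z + a)$. Since $\rho$ is affine on the eight points of the star of $(y, z)$, for $b \le y < n - 2g - b$ we have
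\begin{align*}
f(y + a) + f(y - a) &= f^*(y + b) + f^*(y - b),\\
b\bigl(f(y + a) - f(y - a)\bigr) &= a\bigl(f^*(y + b) - f^*(y - b)\bigr).
\end{align*}
The star of $(y, z + a + b)$ gives the same equations with $f$ and $f^*$ exchanged. Hence $f \pm f^*$ is annihilated by the two polynomials
\[ X^b\bigl((X^a + X^{-a}) \mp (X^b + X^{-b})\bigr), \qquad X^b\bigl(b(X^a - X^{-a}) \mp a(X^b - X^{-b})\bigr). \]

At a common root $\xi$, the first gives $(\xi^a - \xi^{-a})^2 = (\xi^b - \xi^{-b})^2$. The second then shows that both sides vanish, so $\xi^{2g} = 1$. The first polynomial equals $\mp(X^{a + b} \mp 1)(X^{b - a} \mp 1)$, so its roots are at most double. Both polynomials have degree $2b$, and $n - 2g \ge 4b$. By Lemma \ref{fw}, $(X^{2g} - 1)^2$ annihilates $f \pm f^*$, and hence $f$.
\end{proof}

For the exact threshold we have no room to spare. The next lemma lets us cross a board of the critical size. When the leaper $(a, b)$ is free, it follows from Knuth's connectivity theorem \cite{K}, but we need it for all $a$ and $b$. The proof is a folding argument in the manner of Stallings \cite{St}.

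\begin{lemma} \label{folding}
Let $0 < a < b$, $g = \gcd(a, b)$, and $n \ge 2b$. A function on $[n]^2$ which is constant on every star of the leaper $(a, b)$ has period $2g$ in both variables.
\end{lemma}

\begin{proof}
Form a graph on $[n]$ by joining $x$ to $x + a$ in one colour and to $x + b$ in another. Every vertex meets both colours. By Lemma \ref{fw}, the connected components are the residue classes modulo $g$.

Write $x \approx x'$ if, for every $z \in [n]$, the leaper has a walk of even length from $(x, z)$ to $(x', z)$. By symmetry it suffices to show that $x \approx x + 2g$.

Suppose that $y \approx y'$, and that $x$ and $x'$ are joined to $y$ and $y'$, respectively, in the same colour. Then $x \approx x'$, because every $z$ meets the other colour. So the two colours induce involutions $\alpha$ and $\beta$ on the equivalence classes.

Each component contains some $x < g$, and with it the cycle $x$, $x + a$, $x + a + b$, $x + b$. So $(\alpha\beta)^2$ has a fixed point in each orbit of $\langle \alpha, \beta \rangle$. Since $(\alpha\beta)^2$ generates a normal subgroup, it is the identity. That is, $\alpha$ and $\beta$ commute.

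On $[a + b]$, consider the map which sends $x$ to $x + a$ if $x < b$ and to $x - b$ otherwise. It is a rotation. Its orbits give, in each component, a closed walk with $b/g$ edges of length $a$ and $a/g$ edges of length $b$. Hence $\alpha^{b/g}\beta^{a/g}$ is the identity.

Finally, take a walk from $x$ to $x + 2g$. Let $i$ and $j$ be its signed numbers of steps of lengths $a$ and $b$. Since $ia + jb = 2g$, the pair $(i, j)$ is congruent modulo $2$ to $(0, 0)$ or to $(b/g, a/g)$. In both cases $\alpha^i\beta^j$ is the identity.
\end{proof}

With four different legs, we can use two of them to travel and two to compare slopes.

\begin{lemma} \label{four}
Let $0 < a < b < c < d$, $g = \gcd(a, b, c, d)$, and $n \ge 2d$. If $\varphi$ is star-affine on $[n]^4$ for the leaper $(a, b, c, d)$, then it is annihilated by $(X_i^{2g} - 1)(X_j^{2g} - 1)$ for all $i \ne j$, and by $(X_i^{2g} - 1)^3$ for all $i$.
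\end{lemma}

\begin{proof}
By passing to cosets of $g\Z^4$ and rescaling, we may assume that $g = 1$ and that all sides are at least $2d$. Each instance of the conclusion then lies in a cube of side $7 < 2d$. So we may assume that all sides equal $n = 2d$.

\medskip
\emph{Step 1: mixed differences.} Write cells as $(x, x')$ with $x, x' \in [n]^2$. Let $p, q$ be two of the legs and $p', q'$ the other two. A \emph{chord at $y \in [n]^2$} with legs $p, q$ is a pair of neighbours $x^+, x^-$ of $y$ under the leaper $(p, q)$. Its \emph{increment} is the function
\[ D(x') = \varphi(x^+, x') - \varphi(x^-, x'). \]
Since $\varphi$ is star-affine, $D$ is constant on every star of the leaper $(p', q')$. By Lemma \ref{folding}, it has period $2\gcd(p', q') \le d$ in both variables. Extend it periodically to $\Z^2$. Call the chord \emph{good} if $D$ has period $2$ in both variables.

Consider a family of parallel chords at the same $y$, possibly with different legs. For $y' \in [n]^2$, let $\sigma(y')$ be the slope of $\varphi$ in their common direction on the star of $(y, y')$. For each of these chords, $\sigma(y')$ is a fixed nonzero multiple of $D(y' + (p', q'))$. Here the signs of $p'$ and $q'$ do not matter, by periodicity. So $\sigma$ has all of the periods $2\gcd(p', q')$. By Lemma \ref{fw} it has their greatest common divisor as a period, and then so does each of the increments.

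We apply this to two families. Let $(\eps_1, \eps_2)$ be the inward signs at $y$. The \emph{swaps}, which join $y + (\eps_1p, \eps_2q)$ to $y + (\eps_1q, \eps_2p)$, exist for all six pairs of legs and are parallel. So they are good. A \emph{flip} joins $y + (p, t)$ to $y + (-p, t)$, where $t = \pm q$. If $b \le y_1 < n - b$, then flips exist for $p \in \{a, b\}$ and every $q \ne p$. The complementary pairs then involve all four legs, so all flips at such a $y$ are good. In particular, every flip with $p \ge b$ is good. The same holds for flips in the second coordinate.

Any two neighbours of $y$ under the leaper $(p, q)$ are connected by flips and at most one swap. Thus every chord with both legs in $\{b, c, d\}$ is good. This means that $(X_3^2 - 1)\varphi$, as a function of $x$, is constant on the stars of the leapers $(b, c)$, $(b, d)$, and $(c, d)$. By Lemmas \ref{fw} and \ref{folding}, it has period $2h$ in $x_1$, where $h = \gcd(b, c, d)$.

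The good flips with $p = a$ show that this function takes equal values at $x_1 = y_1 \pm a$ whenever $b \le y_1 < n - b$. That range has length $2(d - b) \ge 2h$. So the function has period $\gcd(2a, 2h) = 2$ in $x_1$. By symmetry, $(X_i^2 - 1)(X_j^2 - 1)$ annihilates $\varphi$ for all $i \ne j$.

\medskip
\emph{Step 2: reduction to one variable.} Let $\rho = (X_1^2 - 1)\varphi$. It is star-affine on $[n - 2] \times [n]^3$. By Step 1 it has period $2$ in the last three variables, and we extend it periodically in them.

Take a cell $y$ with $y_2, y_3, y_4 \in \{d - 1, d\}$. In these coordinates the legs $a$, $b$, and $c$ are available with both signs. So the star of $y$ has chords parallel to $e_2$, $e_3$, and $e_4$, and the slope of $\rho$ along them is zero. Hence, as $t$ ranges over the moves with $y_1 + t_1 \in [n - 2]$, the value $\rho(y + t)$ is an affine function of $t_1$ alone. By periodicity, this is true for all $y_2, y_3, y_4 \in \Z$.

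We can complete each value of $t_1$ to a move $t$ in such a way that the parities of $t_1 + t_2$, $t_3$, and $t_4$ do not depend on $t_1$. This is clear if all four legs are odd. Otherwise, choose $t_2$ of the opposite parity to $t_1$, and order the last two legs by parity. Therefore, for any $z_2, z_3, z_4$, the function
\[ f(x) = \rho(x, z_2 + x, z_3, z_4), \qquad x \in [2d - 2], \]
is affine on $\{y \pm a, y \pm b, y \pm c, y \pm d\} \cap [2d - 2]$ for each $y \in [2d - 2]$. It remains to show that $(X^2 - 1)^2$ annihilates every such $f$.

\medskip
\emph{Step 3: one variable.} The affine dependences among $a, b, d$ and among $a, c, d$ give two trinomials of degree $d - a$. They annihilate $f$ on the interval $a \le x < 2d - 2$. Let $\xi$ be a common root. Then $\xi \ne 0$, and there are $\lambda, \mu \in \mathbb{C}$ with $\xi^t = \lambda + \mu t$ for all $t \in \{a, b, c, d\}$.

If $|\xi| \ne 1$, then $|\xi|^{2t} - |\lambda + \mu t|^2$ has a nonvanishing third derivative, and so it has at most three real zeros. Hence $|\xi| = 1$. Since a line meets a circle at most twice, $\mu = 0$. So $\xi^\delta = 1$, where $\delta = \gcd(b - a, c - a, d - a)$. Conversely, these roots of unity are double roots of both trinomials, and a trinomial has no nonzero triple root. The greatest common divisor is therefore $(X^\delta - 1)^2$.

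Since $2d - 2 - a \ge 2(d - a) - 2\delta$, Lemma \ref{fw} shows that $(X^\delta - 1)^2$ annihilates $f$ on $a \le x < 2d - 2$. By reflection, it does so on $0 \le x < 2d - 2 - a$ too. As $d - a \ge 3\delta$, these two intervals have at least $2\delta$ common points. So $f$ agrees with an affine function $F_r$ on each residue class $r$ modulo $\delta$.

If $\delta = 1$, we are done. Otherwise the range $a \le y < d - 2$ contains at least two members of each residue class. For such $y$, the function $f$ is affine on $\{y - a, y + a, y + b\}$, and the last two points are congruent modulo $\delta$. So $F_{y - a}$ and $F_{y + a}$ agree at $y - a$. It follows that $F_r = F_{r + 2a}$ for all $r$. Since $\gcd(a, \delta) = 1$, we get $F_r = F_{r + 2}$, as required.
\end{proof}

Lastly, we remove the factor $g$. An \emph{additive quadratic} is a sum of polynomials in one variable each, of degree at most two. We call a function on a cube \emph{tame} if it agrees with an additive quadratic on the even cells and with an additive quadratic on the odd cells.

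\begin{lemma} \label{tame}
Let $L$ be free and mixed, with at least six different nonzero legs. Let $\varphi$ be a function on a cube of side $2M$ and dimension at least four. Suppose that its four-dimensional slices are star-affine for every leaper formed by four different nonzero legs of $L$. Then $\varphi$ is tame.
\end{lemma}

\begin{proof}
Fix three different nonzero legs, with greatest common divisor $h \le M/3$. Add each of the other nonzero values in turn. Lemma \ref{four} gives annihilators $(X_i^{2g} - 1)^3$ which all divide $(X_i^{2h} - 1)^3$, a polynomial of degree at most $2M$. By Lemma \ref{fw}, their greatest common divisor $(X_i^2 - 1)^3$ annihilates $\varphi$.

So $\varphi$ extends to the whole lattice, and on each coset modulo $2$ it is a polynomial of degree at most two in each variable. The mixed relations of Lemma \ref{four} hold on grids with all sides at least $M \ge 6$, and hence everywhere. Thus these polynomials are additive quadratics. We may write $\varphi = \sum_\chi \chi\varphi_\chi$, where $\chi(x) = \prod \chi_i^{x_i}$ runs over the characters with all $\chi_i = \pm 1$, and each $\varphi_\chi$ is an additive quadratic.

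It suffices to show that $\varphi_\chi = 0$ unless all $\chi_i$ are equal. Suppose that $\chi_1 \ne \chi_2$, say. Choose four different nonzero legs which include both parities. They contain a pair of equal parity and a pair of opposite parity. Each pair gives a swap in the first two coordinates, here taken with all signs positive. The slopes of $\varphi$ along these two chords agree.

This is a linear relation $R\varphi = 0$, where $R$ is a polynomial in the shifts. It holds on a grid with all sides at least $M \ge 6$, and so everywhere. Hence it holds for each $\chi\varphi_\chi$ separately. If $\varphi_\chi \ne 0$, then its terms of highest degree give $R\chi = 0$. But the slope of $\chi$ is zero along the first chord and nonzero along the second.
\end{proof}

\section{Rigidity I} \label{rigid-i}

We can now complete the classification begun in Theorem \ref{flexible}.

\begin{theorem} \label{seven}
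The framework of a free mixed leaper is infinitesimally rigid on every grid with all sides at least $7M$.
\end{theorem}

\begin{proof}
By Lemma \ref{monotone}, it suffices to consider $[7M]^N$.

The case of exactly two nonzero legs $p$ and $q$ is known. In the plane, the framework is infinitesimally rigid on $[n]^2$ for $n \ge 2(p + q) - 1$ by \cite{B}. For $N \ge 3$ and $n \ge 2$, a framework on $[n]^N$ is infinitesimally rigid if all of its $(N - 1)$-dimensional slices are infinitesimally rigid in $\R^{N - 1}$, by \cite{SW}. Induction on $N$ settles this case.

Suppose now that there are at least three nonzero legs, counted with multiplicity. Let $u$ be an infinitesimal motion, and let $C$ be the central cube given by $M \le x_i < 6M$ for all $i$.

Fix $i \ne k$, and let $M \le x_k < 6M$. Given two different nonzero legs $a$ and $b$, let $c$ be a third nonzero leg. Apply Lemma \ref{identity} with $K = \{k\}$ and the neighbours $x_k \pm c$. It shows that the planar slices of $u_k$ in the other coordinates are star-affine for $(a, b)$. By Lemma \ref{octagon}, $(X_i^{2g} - 1)^3$ annihilates $u_k$, where $g = \gcd(a, b)$. This polynomial has degree at most $3M$. Varying $a$ and $b$ and using Lemma \ref{fw}, we find that $(X_i^2 - 1)^3$ annihilates $u_k$ on $C$ whenever $i \ne k$.

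Next we treat the variable $x_k$ itself. The field $w = (X_k^2 - 1)^3(u|_C)$ is an infinitesimal motion on a grid with side $5M - 6$ in direction $k$ and side $5M$ in the other directions. Only its $k$-th component can be nonzero. So $w_k$ is unchanged along every bar whose $k$-th coordinate is nonzero.

For each nonzero leg $a$, two such bars lead from $x$ to $x + 2ae_k$, the first going inward in the other coordinates and the second returning. Hence $w_k$ has period $2a$ in $x_k$. Since $M \ge 2$, we have $5M - 6 \ge 4M - 4$, and Lemma \ref{fw} gives period $2$.

Thus $(X_i^2 - 1)^4$ annihilates $u$ on $C$ for all $i$. Let $U$ be the corresponding extension of $u|_C$ to $\Z^N$. For each move $s$, the function $s \cdot (U(x + s) - U(x))$ has the same annihilators, and it vanishes on a grid with all sides at least $4M \ge 8$. So $U$ is an infinitesimal motion on $\Z^N$. It is trivial by Corollary \ref{lattice}, and then $u$ is trivial by Lemma \ref{monotone}.
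\end{proof}

\begin{corollary}
The framework of a free leaper is rigid on all sufficiently large grids if and only if the leaper has a nonzero even leg. In particular, this holds for all free leapers without zero legs.
\end{corollary}

\section{Rigidity II} \label{rigid-ii}

We turn to the exact threshold.

\begin{theorem} \label{main}
Let $L$ be a free leaper with at least six different nonzero legs, at least one of them even. Let $M$ be its longest leg. Then the framework of $L$ on the cube of side $n \ge 2$ is rigid if and only if $n \ge 2M$. Moreover, it is infinitesimally rigid on every grid with all sides at least $2M$.
\end{theorem}

By Lemmas \ref{monotone} and \ref{small}, we only need to consider an infinitesimal motion $u$ on $[2M]^N$. Note that $N \ge 6$, that $M \ge 6$, and that the smallest nonzero leg is at most $M - 5$.

Let $Z = \{M - 1, M\}$, and let $Y$ be the set of cells with at least one coordinate in $Z$. So $Y$ is the union of the $2N$ \emph{middle hyperplanes} of the cube. We will show that $u$ is trivial on $Y$ and then pass from $Y$ to the whole cube.

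\begin{lemma} \label{components}
Let $i \ne j$, and write $\eps_i = \eps(x_i)$.

(a) For fixed $x_i$ and $x_j$, the function $\eps_iu_i - \eps_ju_j$ is tame in the other variables.

(b) For fixed $x_i \in Z$, the function $u_i$ is tame in the other variables.

(c) For fixed $x_i \in Z$ and fixed $x_j$, the function $u_j$ is tame in the other variables.
\end{lemma}

\begin{proof}
Given four different nonzero legs, choose two further nonzero values $p < q$ among the legs. For (a), apply Lemma \ref{identity} with $K = \{i, j\}$ to the neighbours $x_K + (\eps_ip, \eps_jq)$ and $x_K + (\eps_iq, \eps_jp)$. For (b), apply it with $K = \{i\}$ to the neighbours $x_i \pm p$, which exist because $p < M$. In both cases the hypothesis of Lemma \ref{tame} follows. Part (c) follows from (a) and (b).
\end{proof}

We glue these formulas together. Fix $j$, a value of $x_j$, and a parity. On the cells of this parity in each middle hyperplane $x_i = z$, with $i \ne j$, the function $u_j$ is an additive quadratic. Its summand in a variable $x_k$ is determined, up to a constant, by any one line in direction $e_k$.

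Two nonparallel middle hyperplanes in which $x_k$ varies share such a line. Two parallel ones can be compared through a third. So the summand in $x_k$ is the same for all of them. After we subtract all of these summands, $u_j$ is constant on each of the hyperplanes, and the constants agree because the hyperplanes intersect. Thus a single additive quadratic serves for all of them.

The same reasoning shows that an additive quadratic is zero if it vanishes on the cells of one parity in two nonparallel middle hyperplanes. So, when $x_j \in Z$, the additive quadratic just constructed is the one given by Lemma \ref{components}(b).

We have obtained two vector fields $U^0$ and $U^1$ on the cube, of the form
\begin{equation} \label{form}
U^\pi_j(x) = \beta^\pi_j(x_j) + \sum_{k \ne j} \bigl(\alpha^\pi_{jk}(x_j)\,x_k + \kappa^\pi_{jk}(x_j)\,x_k^2\bigr),
\end{equation}
such that $u = U^0$ on the even cells of $Y$ and $u = U^1$ on the odd cells of $Y$. So far the coefficients are arbitrary functions on $[2M]$.

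For a move $t$, let $B_t$ be the grid of all $x$ such that $x$ and $x + t$ are both in the cube. Its sides are at least $M$. On $B_t$, define
\[ E_t(x) = t \cdot \bigl(U^1(x + t) - U^0(x)\bigr). \]

\begin{lemma} \label{strain}
For every move $t$, the function $E_t$ vanishes on $B_t$.
\end{lemma}

\begin{proof}
The range of each coordinate $x_i$ in $B_t$ contains a value $z_i \in Z$ and a value $z'_i$ with $z'_i + t_i \in Z$. For $i \ne l$, call the slice $x_i = z_i$, $x_l = z'_l$ of $B_t$ a \emph{flat}. If $x$ is an even cell of a flat, then $x$ and $x + t$ are both in $Y$, and so $E_t(x) = 0$.

Call a function \emph{additive} if it is a sum of functions of one variable. Suppose that an additive function of at least three variables vanishes on the cells of one parity, in a grid with all sides at least two. Then it vanishes everywhere. Indeed, it is affine on each unit cube, and the vertices of one parity affinely span that cube.

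By (\ref{form}), $E_t$ is a sum of functions of two variables. Hence, for fixed $x_k$, the function $(X_k^2 - 1)E_t$ is additive in the other variables. A flat in which $x_k$ varies has $N - 3 \ge 3$ further free coordinates, so this function vanishes on it. We can choose the flat so that any other prescribed variable varies in it too. Therefore $(X_k^2 - 1)E_t$ does not depend on any of the other variables, and it is zero.

So $E_t$ has period $2$ in each variable, and $\partial_j\partial_kE_t$ is a constant multiple of $(-1)^{x_j + x_k}$ for $j \ne k$. By (\ref{form}), $\partial_j^3\partial_k^3$ annihilates $E_t$, so the constant is zero. Thus $E_t$ is additive. As before, it vanishes on all flats, and hence everywhere.
\end{proof}

The next lemma is the place where the flexion of Theorem \ref{flexible} is ruled out.

\begin{lemma} \label{polynomial}
Let $1 \le r \le 5$, and let $f^0$ and $f^1$ be functions on $[2M]$. Suppose that, for every nonzero leg $p$ and both signs, $f^1(x \pm p) - f^0(x)$ is a polynomial of degree less than $r$ where it is defined. Then $f^0$ and $f^1$ are polynomials of degree at most $r$.
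\end{lemma}

\begin{proof}
The functions $g^\pi = (X - 1)^rf^\pi$ are defined on $[2M - r]$. For each nonzero leg $p$, the polynomial $X^p - 1$ annihilates $g^0 + g^1$, and $X^p + 1$ annihilates $g^0 - g^1$. The smallest nonzero leg and any other leg add up to at most $2M - 5$. So we may apply Lemma \ref{fw} repeatedly, starting from the smallest nonzero leg.

The polynomials $X^p - 1$ have greatest common divisor $X - 1$. A common root of the polynomials $X^p + 1$ would have to be $\pm 1$, which is impossible because some $p$ is even. Thus $g^0$ and $g^1$ are equal to the same constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $j$, and let $t$ be a move with $t_j \ne 0$. For $k \ne j$, the $k$-th summand of the scalar product $E_t$ has degree at most two in $x_j$. By Lemma \ref{strain}, so does $U^1_j(x + t) - U^0_j(x)$. Compare coefficients in the other variables, using (\ref{form}).

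First, $\kappa^1_{jk}(x_j + t_j) - \kappa^0_{jk}(x_j)$ has degree at most two. By Lemma \ref{polynomial}, the functions $\kappa^\pi_{jk}$ are polynomials of degree at most three. Next, $\alpha^1_{jk}(x_j + t_j) - \alpha^0_{jk}(x_j)$ has degree at most three, so the $\alpha^\pi_{jk}$ have degree at most four. Lastly, $\beta^1_j(x_j + t_j) - \beta^0_j(x_j)$ has degree at most four, so the $\beta^\pi_j$ have degree at most five.

Thus $U^0$, $U^1$, and all of the $E_t$ are polynomials of degree at most five in each variable. The sides of $B_t$ are at least six, so $E_t$ vanishes identically. Every bar joins an even cell to an odd one. Therefore the field equal to $U^0$ on the even cells of $\Z^N$ and to $U^1$ on the odd cells is an infinitesimal motion. By Corollary \ref{lattice} it is trivial. Subtracting it, we may assume that $u = 0$ on $Y$.

By Lemma \ref{components}(a), for fixed $x_i$ and $x_j$ the function $\eps_iu_i - \eps_ju_j$ is tame. It vanishes on the middle hyperplanes in the other variables, so it is zero. Hence $u(x) = \psi(x)\eps(x)$ for some scalar function $\psi$. The equation of the bar from $x$ to $y = x + t$ now reads
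\[ \bigl(t \cdot \eps(x)\bigr)\psi(x) = \bigl(t \cdot \eps(y)\bigr)\psi(y). \]
Both coefficients are odd, because the sum of the legs is odd. So $\psi$ vanishes at every cell which is connected to $Y$.

By Lemma \ref{fw}, the graph on $[2M]$ whose steps are the nonzero legs is connected. A walk in this graph from $x_1$ to $Z$ lifts to a walk of the leaper, with the other coordinates always moving inward. So every cell is connected to $Y$, and $u = 0$.
\end{proof}

Solymosi and White were led to leapers by Erd\H{o}s's construction for the unit distance problem, in which all pairs of grid points at one fixed distance are joined. Theorem \ref{main} locates the threshold for these frameworks too.

\begin{corollary}
Fix $N \ge 6$ and $\eta > 0$. Let $m$ be odd, squarefree, and sufficiently large, with $m \not\equiv N \pmod 8$. The framework on $[n]^N$ whose bars are all pairs at distance $\sqrt{m}$ is infinitesimally rigid for $n \ge (2 + \eta)\sqrt{m/N}$, and flexible for $2 \le n < 2\sqrt{m/N}$.
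\end{corollary}

\begin{proof}
In the second case a central cell is isolated. For the first, recall that for $N \ge 5$ the integer points on the sphere of radius $\sqrt{m}$ become equidistributed as $m \to \infty$ \cite{P}. So one of them has distinct positive coordinates, all less than $(1 + \eta/2)\sqrt{m/N}$. The conditions on $m$ ensure that these coordinates have greatest common divisor one, have an odd sum, and are not all odd. Apply Theorem \ref{main} to the leaper with these legs.
\end{proof}

\section{Further Work} \label{further}

The main case left open is the exact threshold for leapers with at most five different nonzero legs. We suspect that it is still $2M$ for a free leaper with three different nonzero legs in dimension three. This would be a close call. For the leaper $(M - 2, M - 1, M)$ on $[2M]^3$, the number of bars exceeds three times the number of joints by only $O(M^2)$.

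For the leapers of Theorem \ref{lopsided}, we know that the threshold is between $3M - 3$ and $7M$. In the plane it equals $4M - 3$, by \cite{B}. Is side $4M$ enough for every free mixed leaper in every dimension?

We have also said nothing about grids with some sides shorter than $2M$. On such a grid the longest leg cannot be used along every axis at every cell, and the arguments of Section \ref{stars} would have to change.

Lastly, Beluhov's planar frameworks on large grids are globally rigid, among placements with distinct joints. This cannot happen for $N \ge 4$. There we may place the even and the odd joints arbitrarily on two concentric circles of radius $\ell/\sqrt{2}$ in orthogonal planes, where $\ell$ is the length of a bar. Dimension three remains: is the framework of a free mixed leaper on a large cube in $\R^3$ globally rigid in this sense?

\end{document}
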